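\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[top=35mm,bottom=25mm,left=30mm,right=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}

\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bl}{\bar\ell}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}

\title[Maximal hyperplanes of GC sets]{Maximal hyperplanes of GC sets in dimension at least four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $GC_n$ set is a set of interpolation nodes for polynomials of degree at most $n$ on $\RR^d$ whose Lagrange polynomials are products of linear factors. De Boor's multivariate Gasca--Maeztu conjecture says that such a set has a maximal hyperplane. Apozyan showed that it fails for $(d,n)=(6,2)$. We decide it for all $d\ge4$ and $n\ge2$: it holds for $(d,n)=(4,2)$ and fails in every other case. In $\RR^4$ we obtain infinitely many GC sets which do not even have a maximal plane.
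\end{abstract}

\maketitle

\section*{Introduction}

In one variable the Lagrange polynomials of any set of nodes are products of linear factors. In several variables this is a strong condition on the nodes. Chung and Yao \cite{CY} called it the geometric characterization, and the sets which satisfy it in degree $n$ are the $GC_n$ sets. The basic examples are the lattice points of a dilated standard simplex, and the \emph{natural lattices}, which consist of the intersection points of $n+d$ general hyperplanes in $\RR^d$.

Gasca and Maeztu \cite{GM} conjectured in 1982 that a $GC_n$ set in the plane has $n+1$ nodes on a line. This was proved for $n\le4$ by Busch \cite{Bu} and for $n=5$ by Hakopian, Jetter and Zimmermann \cite{HJZ}. In $\RR^d$ a hyperplane contains at most $\binom{n+d-1}{n}$ nodes, and it is \emph{maximal} if it contains this many. Deleting the nodes of a maximal hyperplane leaves a $GC_{n-1}$ set, so such hyperplanes give an inductive approach to GC sets. De Boor \cite{dB} extended the conjecture to all dimensions: every GC set should have a maximal hyperplane.

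Apozyan, Avagyan and Ktryan \cite{AAK} proved this for $(d,n)=(3,2)$. On the other hand de Boor had found a $GC_2$ set in $\RR^3$ with fewer than four maximal planes, and from it Apozyan \cite{Ap} built a $GC_2$ set in $\RR^6$ with no maximal hyperplane. An account of these results is given by Fieldsteel and Schenck \cite{FS}. To our knowledge the conjecture has been open in dimensions four and five for every $n\ge2$.

\medskip
This article decides the conjecture for all $d\ge4$ and $n\ge2$. It is true for $(d,n)=(4,2)$ and false for all other such pairs, Theorem \ref{ThmMain}. In particular there are counterexamples with $35$ nodes in $\RR^4$ and with $21$ nodes in $\RR^5$. The quadratic case is then settled in all dimensions: it holds exactly when $d\le4$, Corollary \ref{CorQuad}. We do not settle the conjecture in the plane or in $\RR^3$.

\medskip
The Lagrange polynomials of a natural lattice are the squarefree monomials of degree $n$ in the equations of its hyperplanes. If one node slides along a line of the lattice, the monomials of the other nodes on that line become binomials, and these still factor. Slides along disjoint lines do not interfere with each other, Theorem \ref{ThmSlide}, and the maximal flats which survive can be read off from the index sets, Theorem \ref{ThmFlats}. Finding a counterexample thus becomes a packing problem for finite sets.

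In $\RR^4$ nested Steiner triple systems give packings which destroy all maximal planes as well, Proposition \ref{ProNested}. For fixed $d\ge4$ and large $n$ one may destroy all proper maximal flats of dimension at least three, Proposition \ref{ProSum}. The positive result for $(4,2)$ needs a different and longer argument, in which we restrict the Lagrange polynomials to a hyperplane with many nodes.

\medskip
Section \ref{SecGC} recalls GC sets and natural lattices and states the main theorem. Section \ref{SecSlide} introduces slides, and Section \ref{SecEx} gives the counterexamples. The two final sections treat the case $(4,2)$. Section \ref{SecOff} describes the nodes lying off a hyperplane, and Section \ref{SecProof} contains the proof.

\section{GC sets and their maximal flats}\label{SecGC}

We work in real projective space $\PP^d$, and polynomials of degree at most $n$ become forms of degree $n$. To return to $\RR^d$, choose a hyperplane at infinity which misses the nodes. A \emph{$k$-flat} is a projective subspace of dimension $k$. The brackets $\spn{\ }$ denote the span of a set of points or forms.

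\subsection{Fundamental forms}
Let $X$ be a set of $\binom{n+d}{d}$ points of $\PP^d$, called \emph{nodes}. It is a \emph{$GC_n$ set} if for each $y\in X$ there is a product $\ell_y$ of $n$ linear forms which vanishes on $X\setminus\{y\}$ but not at $y$. The \emph{fundamental forms} $\ell_y$ are then a basis for the forms of degree $n$, and each is unique up to a scalar. If we represent the nodes by vectors and scale so that $\ell_y(y)=1$, every form $f$ of degree $n$ satisfies
\begin{equation}\label{EqLag}
f=\sum_{y\in X}f(y)\ell_y .
\end{equation}
A node $y$ \emph{uses} a hyperplane if the equation of the hyperplane divides $\ell_y$.

The fundamental forms of the nodes on a $k$-flat $F$ have independent restrictions to $F$. So $F$ contains at most $\binom{n+k}{k}$ nodes, and it is \emph{maximal} if equality holds. In that case these restrictions are a basis for the forms of degree $n$ on $F$, and we get the following standard fact.

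\begin{lemma}\label{LemMax}
If $F$ is a maximal flat and $y$ is a node outside $F$, then $\ell_y$ vanishes on $F$.
\end{lemma}

\subsection{Natural lattices}
Let $M=n+d$, and let $x_i$, with $i$ in an index set of size $M$, be linear forms on $\PP^d$ of which any $d+1$ are independent. A set $\kappa$ of at most $d$ indices gives the flat
\[ F_\kappa=\{x_i=0 \text{ for all } i\in\kappa\} \]
of codimension $|\kappa|$. When $|\sigma|=d$ the flat $F_\sigma$ is a point $p_\sigma$, and we put
\[ m_\sigma=\prod_{i\notin\sigma}x_i. \]
Then
\begin{equation}\label{EqMon}
m_\sigma \text{ vanishes identically on } F_\kappa \iff \kappa\not\subseteq\sigma .
\end{equation}
So the points $p_\sigma$ form a $GC_n$ set with fundamental forms $m_\sigma$. This is the \emph{natural lattice} of \cite{CY}. See \cite{FS} for its description as a specialization of a squarefree monomial ideal.

\begin{lemma}\label{LemNat}
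The maximal flats of the natural lattice are the flats $F_\kappa$.
\end{lemma}

\begin{proof}
The flat $F_\kappa$ contains $\binom{n+d-|\kappa|}{n}$ nodes, so it is maximal. Conversely let $F$ be a maximal $k$-flat, and let $\kappa$ consist of the $i$ such that $x_i$ vanishes on $F$. If $p_\sigma\in F$, then $\kappa\subseteq\sigma$. If $\kappa\subseteq\sigma$, then $m_\sigma$ does not vanish on $F$, and so $p_\sigma\in F$ by Lemma \ref{LemMax}. Counting nodes gives $|\kappa|=d-k$, and therefore $F=F_\kappa$.
\end{proof}

\subsection{Existence of maximal hyperplanes}

\begin{theorem}\label{ThmMain}
a) Let $d\ge4$ and $n\ge2$, with $(d,n)\neq(4,2)$. There is a $GC_n$ set in $\RR^d$ with no maximal hyperplane.

b) Every $GC_2$ set in $\RR^4$ has a maximal hyperplane.
\end{theorem}

Part a) is proved in Subsection \ref{SubCyc} and part b) in Section \ref{SecProof}.

\begin{corollary}\label{CorQuad}
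Every $GC_2$ set in $\RR^d$ has a maximal hyperplane if and only if $d\le4$.
\end{corollary}

\begin{proof}
The case $d=1$ is trivial. For $d=2$, two lines cover five nodes, so one of them contains three. The case $d=3$ is the theorem of \cite{AAK}, and the rest is Theorem \ref{ThmMain}.
\end{proof}

\section{Slides of natural lattices}\label{SecSlide}

We fix a natural lattice with $d,n\ge2$.

\begin{definition}
A \emph{slide} is a pair $(\rho,k)$, where $\rho$ is a set of $d-1$ indices and the \emph{label} $k$ is an index outside $\rho$. A \emph{slide system} is a family of slides $(\rho_j,k_j)$ such that
\[ |\rho_j\cap\rho_{j'}|\le d-3 \quad\text{for } j\ne j'. \]
The system \emph{destroys} an index set $\kappa$ if $k_j\in\kappa\subseteq\rho_j\cup\{k_j\}$ for some $j$.
\end{definition}

The displayed condition says that no $d$-set contains two of the $\rho_j$, or equivalently that the lines $F_{\rho_j}$ are disjoint. Put $\sigma_j=\rho_j\cup\{k_j\}$. For each $j$ choose a point $q_j$ of the line $F_{\rho_j}$ which is not a node of the natural lattice. Let $X(q)$ be the set obtained by replacing each $p_{\sigma_j}$ by $q_j$. Its points are still indexed by the $d$-sets, with $q_j$ having index $\sigma_j$.

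\begin{theorem}\label{ThmSlide}
For every slide system, $X(q)$ is a $GC_n$ set.
\end{theorem}

\begin{proof}
We give a fundamental form for each index $\sigma$, using \eqref{EqMon}.

\noindent 1. Suppose $\sigma$ contains no $\rho_j$. Then $m_\sigma$ vanishes on all the lines $F_{\rho_j}$, and it remains a fundamental form of $p_\sigma$.

\noindent 2. Suppose $\sigma=\sigma_j$. Then $m_\sigma$ vanishes at all unmoved nodes and on the lines $F_{\rho_{j'}}$ with $j'\neq j$. It is nonzero at $q_j$, since $x_i(q_j)\ne0$ for all $i\notin\rho_j$.

\noindent 3. Suppose $\sigma=\rho_j\cup\{i\}$, where $i$ is different from $k=k_j$. Take
\begin{equation}\label{EqBin}
x_i(q_j)\,m_\sigma-x_k(q_j)\,m_{\sigma_j}
=\bigl(x_i(q_j)\,x_k-x_k(q_j)\,x_i\bigr)\prod_{r\notin\sigma\cup\{k\}}x_r .
\end{equation}
By the left side, this form is nonzero at $p_\sigma$, and it vanishes at the other unmoved nodes and at the $q_{j'}$ with $j'\ne j$. By the right side, it is a product of linear forms and vanishes at $q_j$.
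\end{proof}

For any family of indices, the dimension of the span of the corresponding points is a lower semicontinuous function on the product of the lines $F_{\rho_j}$. We call $q$ \emph{general} if all these finitely many functions take their maximum at $q$. This is a nonempty Zariski open condition.

\begin{theorem}\label{ThmFlats}
Let $q$ be general. The maximal flats of $X(q)$ of positive dimension are the $F_\kappa$, with $|\kappa|<d$, such that $\kappa$ is not destroyed.
\end{theorem}

\begin{proof}
If $\kappa$ is not destroyed, then $\kappa\subseteq\sigma_j$ implies $\kappa\subseteq\rho_j$. So all nodes whose index contains $\kappa$ stay in $F_\kappa$, and this flat is maximal.

Conversely let $F$ be a maximal $k$-flat of $X(q)$, with $k\geq1$, and let $\mathcal S$ be the family of indices of its nodes. Since $q$ is general, the points $p_\sigma$ with $\sigma\in\mathcal S$ also lie in a $k$-flat. By Lemma \ref{LemNat} this flat is some $F_\kappa$, and $\mathcal S$ consists of all $\sigma\supseteq\kappa$.

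Suppose that the $j$'th slide destroys $\kappa$, and consider the configuration where only $p_{\sigma_j}$ has been moved. The other points with index in $\mathcal S$ span $F_\kappa$, since their number is
\[ \binom{n+k}{k}-1>\binom{n+k-1}{k-1}. \]
The point $q_j$ is outside $F_\kappa$, since $x_{k_j}(q_j)\neq0$. So in this configuration the points indexed by $\mathcal S$ span a flat of dimension $k+1$, which contradicts the generality of $q$. Hence $\kappa$ is not destroyed. The nodes of $F$ then lie in $F_\kappa$, and as they span $F$ we get $F=F_\kappa$.
\end{proof}

\begin{remark}
The idea of spoiling a maximal hyperplane by a local modification, and of building a counterexample from such modifications, goes back to the quadratic examples of de Boor \cite{dB} and Apozyan \cite{Ap}.
\end{remark}

\section{Examples of GC sets without maximal hyperplanes}\label{SecEx}

By Theorem \ref{ThmFlats}, a general $X(q)$ has no maximal hyperplane exactly when every index occurs as a label.

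\subsection{The Fano plane}\label{SubFano}
Let $(d,n)=(4,3)$. Realize $\PP^4$ as the projective space of
\[ V=\Bigl\{(x_0,\dots,x_6)\in\RR^7 \ \Big|\ \sum x_i=\sum i\,x_i=0\Bigr\}. \]
The natural lattice of the coordinate functions consists of the $35$ points
\[ (b-c)e_a+(c-a)e_b+(a-b)e_c,\qquad 0\le a<b<c\le6. \]
The sets $\rho_k=k+\{1,2,4\}$ in $\ZZ/7$ are the lines of the Fano plane, so the pairs $(\rho_k,k)$ form a slide system. Thus for each $k$ we replace the point with support $k+\{3,5,6\}$ by any point $q_k$ with support $k+\{0,3,5,6\}$.

Here the conclusion can be checked directly, for all choices of the $q_k$. A maximal hyperplane contains $20$ nodes and is used by the other $15$. Each hyperplane $x_k=0$ contains only $19$ nodes. The $21$ binomial factors in \eqref{EqBin} involve different pairs of variables, and a linear relation among the $x_i$ on $V$ has at least six terms. So each binomial defines a hyperplane which is used only once.

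\subsection{Cyclic slide systems}\label{SubCyc}

\begin{lemma}\label{LemCyc}
Let $M\ge7$ and $3\le w\le M-3$, and let $\rho=\{0,1,\dots,w-2\}\cup\{w\}$ in $\ZZ/M$. Then $|\rho\setminus(\rho+s)|\ge2$ for every $s\ne0$.
\end{lemma}

\begin{proof}
The conclusion is unchanged if we replace $\rho$ by its complement, or apply $t\mapsto-1-t$. Doing both gives the set of the same shape with $w$ replaced by $M-w$. So we may assume $2w\le M$.

We must show that $s$ occurs at most $w-2$ times as a difference of two elements of $\rho$. As integers, the difference $1$ occurs $w-2$ times, a difference $\delta$ with $2\le\delta\le w-1$ occurs $w-\delta$ times, and the difference $w$ occurs once. The same holds for their negatives. These integers are distinct modulo $M$, except that $w\equiv-w$ when $M=2w$. In that case this residue occurs twice, and $w\ge4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain} a)]
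The hypotheses say that $M=n+d$ and $w=d-1$ are as in Lemma \ref{LemCyc}. Hence the pairs $(\rho+j,\,w-1+j)$ for $j\in\ZZ/M$ form a slide system. Every index is a label, and Theorems \ref{ThmSlide} and \ref{ThmFlats} apply.
\end{proof}

\subsection{Nested Steiner triple systems}
A Steiner triple system is a family of triples which covers each pair of points exactly once. It is \emph{nested} if each triple $\rho$ is assigned a point $k(\rho)\notin\rho$, such that the pairs $\{k(\rho),i\}$ with $i\in\rho$ also cover each pair exactly once. Subsection \ref{SubFano} gives an example. Stinson \cite{St} proved that a nested system on $M$ points exists if and only if $M\equiv1\pmod6$.

\begin{proposition}\label{ProNested}
For every $n\equiv3\pmod6$ there is a $GC_n$ set in $\RR^4$ with no maximal hyperplane and no maximal plane.
\end{proposition}

\begin{proof}
Take a nested system on $M=n+4$ points. The pairs $(\rho,k(\rho))$ form a slide system, and by the nesting property it destroys every pair of indices. An index $i$ lies in $(M-1)/2$ triples $\rho$, and the corresponding pairs $\{k(\rho),i\}$ are only half of the pairs containing $i$. So $i$ is also a label. Now apply Theorems \ref{ThmSlide} and \ref{ThmFlats}.
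\end{proof}

\subsection{Sets with sum zero}
The following uses the constant weight codes of Graham and Sloane \cite{GS}.

\begin{proposition}\label{ProSum}
Fix $d\ge4$. For all sufficiently large $n$ there is a $GC_n$ set in $\RR^d$ with no maximal $k$-flat for $3\le k\le d-1$.
\end{proposition}

\begin{proof}
Let $\mathcal C$ be the family of $(d-1)$-subsets of $\ZZ/M$ with sum zero. Two of them cannot differ by the exchange of a single element. So distinct members of $\mathcal C$, with any labels, form a slide system.

For each $\kappa$ with $1\le|\kappa|\le d-3$ choose $k(\kappa)\in\kappa$, and join $\kappa$ to those $\rho\in\mathcal C$ for which $\kappa\setminus\rho=\{k(\kappa)\}$. Such a $\rho$ is given by $r=d-|\kappa|\ge3$ distinct elements outside $\kappa$ with prescribed sum. There are $M^{r-1}/r!+O(M^{r-2})$ choices, which is at least a constant times $M^2$. Each $\rho$ is joined to at most $2^{d-1}M$ sets $\kappa$. For large $M$, Hall's marriage theorem therefore assigns distinct neighbours $\rho(\kappa)$ to the sets $\kappa$. The slide $(\rho(\kappa),k(\kappa))$ destroys $\kappa$, and we conclude as before.
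\end{proof}

\begin{remark}
For $d=3$ the sets $\rho_j$ are disjoint pairs, so at most half of the indices are labels. Thus slide systems give no counterexample in $\RR^3$.
\end{remark}

\section{Description of the nodes off a hyperplane}\label{SecOff}

From now on $X$ is a $GC_2$ set in $\PP^4$, so it has $15$ nodes. We write $\#A$ for the number of nodes in $A\subseteq\PP^4$. The nodes impose independent conditions on quadrics. Hence there are at most
\begin{itemize}
\item $3$ nodes on a line, and $6$ on a plane,
\item $5$ nodes on two intersecting lines, and $7$ on three concurrent lines.
\end{itemize}

Let $H$ be a hyperplane with equation $a=0$. Let $S(H)$ be the set of nodes off $H$. It is the disjoint union of the set $U(H)$ of nodes which use $H$ and a remaining set $Y(H)$. We represent the nodes of $S(H)$ by vectors with $a(y)=1$, and denote restriction to $H$ by a bar.

Let $\Gamma(H)$ be the space of quadratic forms on $H$ which vanish at the nodes of $H$. It has dimension $10-\#H$. By \eqref{EqLag} it is spanned by the nonzero reducible forms $\bl_y$ with $y\in Y(H)$. We partition $Y(H)$ into \emph{classes}, two nodes being in the same class when their forms $\bl_y$ are proportional. Let $D(H)$ be the space of linear dependencies among the vectors of $S(H)$.

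\begin{lemma}\label{LemGale}
a) We have $\sum_{y\in S(H)}c_y\bl_y=0$ if and only if there is a linear form $\lambda$ with $c_y=\lambda(y)$ for all $y\in S(H)$.

b) The space $D(H)$ has dimension $10-\#H$, and $Y(H)$ consists of the nodes which occur in some dependency. Two such nodes are in the same class if and only if their coefficients are proportional as linear functions on $D(H)$.
\end{lemma}

\begin{proof}
The sum in a) is zero exactly when $\sum c_y\ell_y=a\lambda$ for some $\lambda$, and by \eqref{EqLag} this means $c_y=\lambda(y)$. Taking orthogonal complements, $D(H)$ consists of the vectors $(\phi(\bl_y))_y$ with $\phi\in\Gamma(H)^*$. This gives b).
\end{proof}

\begin{remark}
The lemma says that the $\bl_y$ are a Gale dual of $S(H)$. Dependencies among the nodes which do not use a given line are a standard tool in the planar theory, see \cite{CG} and \cite{HJZ}.
\end{remark}

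\begin{lemma}\label{LemE}
Let $C\subseteq S(H)$. Let $E$ be a space of quadratic forms containing $a^2$ and the $\ell_y$ with $y\in C$, and suppose $\dim E<|S(H)|$. Then $|C|\le\dim E-1$. If equality holds, every linear form $s$ with $as\in E$ is constant on $S(H)\setminus C$.
\end{lemma}

\begin{proof}
The $\ell_y$ with $y\in C$ are independent, so $|C|\le\dim E$ and $S(H)\setminus C$ is nonempty. Their span $E_0$ vanishes on this set, so $a^2\notin E_0$. If $E_0$ has codimension one in $E$, then $as-\gamma a^2\in E_0$ for some scalar $\gamma$, and so $s=\gamma$ on $S(H)\setminus C$.
\end{proof}

\begin{lemma}\label{LemClass}
Let $7\le\#H\le9$. Let $C$ be a class, and let $P\cup P'$ be the pair of planes in $H$ which it defines. Then $|C|\le3$.

If $|C|=3$, there are distinct hyperplanes $G,G'$ with $G\cap H=P$ and $G'\cap H=P'$, both containing $S(H)\setminus C$, and at least one of them contains a node of $C$. If moreover $C$ is collinear, each of them contains exactly one node of $C$.
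\end{lemma}

\begin{proof}
Since $\#H\ge7$ the two planes are distinct. Let linear forms $s$ and $t$ cut them out on $H$. For $y\in C$ we have, up to a scalar,
\[ \ell_y=(s-\alpha_ya)(t-\beta_ya). \]
Lemma \ref{LemE} with $E=\spn{a^2,as,at,st}$ gives $|C|\le3$.

Suppose $C=\{y_1,y_2,y_3\}$. By the same lemma we may add multiples of $a$ to $s$ and $t$ so that both vanish on $S(H)\setminus C$. Let $G$ and $G'$ be their zero sets. Now $\alpha_y\beta_y=0$, so each $\ell_y$ is divisible by $s$ or $t$. By symmetry assume that $s$ divides $\ell_{y_1}$ and $\ell_{y_2}$. Then $as$ is a combination of these two forms, and so $G\cap C=\{y_3\}$. It follows that $t$ divides $\ell_{y_3}$. If $C$ is collinear, neither factor of $\ell_{y_3}$ can vanish at both $y_1$ and $y_2$. Hence $t$ vanishes at exactly one of them.
\end{proof}

\section{Proof that quadratic GC sets in $\RR^4$ have a maximal hyperplane}\label{SecProof}

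We assume that no hyperplane contains $10$ nodes. We exclude hyperplanes with nine nodes, then those with eight, and finally reach a contradiction.

\subsection{Hyperplanes with nine nodes}

\begin{proposition}\label{ProNine}
No hyperplane contains nine nodes.
\end{proposition}

Suppose $\#H=9$. Then $\Gamma(H)$ and $D(H)$ have dimension one, so $Y(H)$ is a single class and is the support of a dependency. By Lemma \ref{LemClass} it consists of three collinear nodes. The three nodes of $U(H)$ span a plane.

We call $P,P'$ the \emph{planes of $H$}, and the hyperplanes $G,G'$ of Lemma \ref{LemClass} the \emph{neighbours of $H$}. We have $\#G=\#P+4$ and $\#G'=\#P'+4$. So each plane of $H$ has at most five nodes, and at least one neighbour has nine. Also $G\cap G'=\spn{U(H)}$, and therefore
\begin{equation}\label{EqAxis}
P\cap P'=\spn{U(H)}\cap H .
\end{equation}

\begin{claim}\label{ClNb}
Suppose the neighbour $G\supseteq P$ has nine nodes, and let $y$ be the node of $Y(H)$ on $G$.

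a) The triple $Y(G)$ consists of three of the four nodes of $P'\setminus P$. The set $U(G)$ consists of the fourth one and the two nodes of $Y(H)\setminus\{y\}$.

b) Both planes of $G$ have five nodes, and $y$ is their only common node. In particular both neighbours of $G$ have nine nodes.
\end{claim}

\begin{proof}
The set $S(G)$ consists of the four nodes of $P'\setminus P$ and the two nodes of $Y(H)\setminus\{y\}$. A collinear triple in $S(G)$ cannot contain both of the latter, since the third node on their line is $y$. So it has two nodes in $H$, and thus lies in $H$. This gives a).

By a) we have $y\in\spn{U(G)}\cap G$. So \eqref{EqAxis}, applied to $G$, shows that $y$ lies on both planes of $G$. These planes have at most five nodes each and nine together, which gives b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{ProNine}]
We may replace $H$ by a neighbour with nine nodes. By Claim \ref{ClNb}, the planes $P,P'$ of $H$ then have a common node $o$, and both neighbours $G,G'$ have nine nodes. Moreover $U(H)=\{u_1,u_2,u_3\}$, where $o,u_2,u_3$ are collinear.

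By Claim \ref{ClNb} for $G'$, the nodes of $P$ are $o$, the triple $Y(G')$, and one more node $z$. Let $y$ be the node of $Y(H)$ on $G$. The other eight nodes of $G$ are
\[ Y(G'),\qquad \{o,u_2,u_3\},\qquad z,\qquad u_1, \]
and the planes $Q,Q'$ of $G$ divide them into two sets of four. A collinear triple lies in one of the planes, so we may assume $Y(G')\subseteq Q$ and $\{o,u_2,u_3\}\subseteq Q'$. If $z\in Q$ then $Q=P$, which is impossible as $y\in Q$. Hence the nodes of $Q\setminus Q'$ are $Y(G')\cup\{u_1\}$.

Let $K$ be the neighbour of $G$ which contains $Q'$. By Claim \ref{ClNb} we have $Y(K)=Y(G')$, and $u_1$ uses $K$. In the same way $G'$ has a neighbour $K'$ with $Y(K')=Y(G)$ which is used by $u_1$. The triples $Y(H)$, $Y(G')$ and $Y(G)$ are disjoint. So $H,K,K'$ are three different hyperplanes used by $u_1$, although $\ell_{u_1}$ has degree two.
\end{proof}

\subsection{Hyperplanes with eight nodes}

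\begin{proposition}\label{ProEight}
No hyperplane contains eight nodes.
\end{proposition}

Suppose $\#H=8$, and write $Y=Y(H)$. A class of size three would give $\#G+\#G'\ge8+2\cdot4+1=17$ in Lemma \ref{LemClass}, contrary to Proposition \ref{ProNine}. So all classes have size at most two. The vectors of $Y$ span a space of dimension $|Y|-2$, and no four nodes are collinear. Hence $|Y|\ge5$, and the pencil $\Gamma(H)$ has at least three reducible members.

\begin{claim}\label{ClFactor}
The members of $\Gamma(H)$ have no common linear factor.
\end{claim}

\begin{proof}
Suppose $\Gamma(H)=\bar s\cdot\spn{\bar t,\bar v}$. The nodes of $H$ lie on the plane $P=\{\bar s=0\}$ and the line $L=\{\bar t=\bar v=0\}$. So $\#P\geq5$ and $L\not\subseteq P$, and the forms $a,s,t,v$ are independent. For $y\in Y$ we have
\[ \ell_y=(s-\alpha_ya)(\lambda_y-\beta_ya),\qquad\lambda_y\in\spn{t,v}. \]
Apply Lemma \ref{LemE} to the six-dimensional space $\spn{a,s}\cdot\spn{a,t,v}$. We get $|Y|=5$, so $Y$ spans a plane, and we may assume that $s,t,v$ vanish at the two nodes of $U(H)$. Then $\alpha_y\beta_y=0$. The space $\spn{a,s}\cdot\spn{t,v}$ has dimension four, so some $\beta_y$ is nonzero. For this $y$ we have $\ell_y=s\mu$ with $\mu$ linear.

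Let $G$ be the hyperplane $s=0$. It contains $P$ and $U(H)$, and so at most one node of $Y$. The hyperplane $\mu=0$ meets $\spn Y$ in a line. Together they cover four nodes of $Y$. So $G$ contains exactly one, and three collinear nodes of $Y$ lie off $G$. Then $\#P=5$ and $\#G=8$, and $L$ has three nodes off $G$.

Thus $S(G)$ contains two disjoint collinear triples. Their dependencies span $D(G)$, so they are classes by Lemma \ref{LemGale}. But a hyperplane with eight nodes has no class of size three.
\end{proof}

\begin{claim}\label{ClCone}
a) The nodes of $H$ lie on four lines $L_1,\dots,L_4$ through a point $o$, no three of them coplanar. The reducible members of $\Gamma(H)$ are the three pairs of planes $\spn{L_i,L_j}\cup\spn{L_k,L_l}$ with $\{i,j,k,l\}=\{1,2,3,4\}$.

b) The set $U(H)$ consists of two nodes $u_1,u_2$, which are collinear with $o$.

c) The classes can be written $\{y_0\}$, $\{y_1,y_2\}$, $\{y_3,y_4\}$, and the triples $\{y_0,y_1,y_2\}$ and $\{y_0,y_3,y_4\}$ are collinear.
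\end{claim}

\begin{proof}
Consider the four linear factors of two reducible members. If they were independent, all other members would have rank four. If they spanned a space of dimension at most two, the base locus would be a line by Claim \ref{ClFactor}. So they span a space of dimension three, and have a single common zero $o\in H$. The base locus is then a union of at most four lines through $o$. Three such lines carry at most seven nodes, so there are four. A plane containing three of them would be a common component of the pencil. This gives a).

Let $W$ be the space of linear forms on $\PP^4$ which vanish at $o$. Let $E$ consist of the forms in $W\cdot W$ whose restriction lies in $\Gamma(H)$. It has dimension six, and contains $aW$ and the $\ell_y$ with $y\in Y$. By Lemma \ref{LemE} we have $|Y|=5$, and all of $W$ vanishes on $u_1-u_2$. This gives b).

The three classes now have sizes $1,2,2$. A nonzero dependency vanishing on a class of size two is supported on the other three nodes of $Y$. This gives c).
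\end{proof}

For $y\in Y$ let $G_y,G'_y$ be the hyperplanes used by $y$, named so that $u_1\in G_y$. Both contain $o$, so also $u_2\in G_y$. Put $P_y=G_y\cap H$ and $P'_y=G'_y\cap H$. The nodes of each of these planes lie on two of the lines $L_i$. So each has at most five nodes, and hence at least three.

\begin{claim}\label{ClG}
If $\#G_y=8$, then $y=y_0$ and some $L_i$ contains three nodes.
\end{claim}

\begin{proof}
By Claim \ref{ClCone} c), applied to $G_y$, the set $Y(G_y)$ is a union of two collinear triples with a common node. All its nodes lie on $G'_y$. Each of them is therefore in $P'_y\setminus P_y$, or is a node of $Y$ on the line $\Lambda=G'_y\cap\spn Y$.

A collinear triple with two nodes of the first kind lies in $P'_y\setminus P_y$, and hence on one of the $L_i$. It does not contain $o$, so there is at most one such triple. A collinear triple with two nodes of the second kind lies on $\Lambda$, and again there is at most one. So we have one triple of each sort. In particular some $L_i$ has three nodes, and $\Lambda$ contains a node of $H$ and two nodes of $Y\setminus G_y$.

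Suppose $y\ne y_0$, say $y=y_1$. The line through $y_0,y_3,y_4$ lies in $G_y$ or in $G'_y$. In the first case $\Lambda$ contains at most one node of $Y\setminus G_y$, namely $y_2$. In the second case this line is $\Lambda$, and it has no node in $H$. Both cases are impossible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ProEight}]
By Claim \ref{ClG} we have $\#G_{y_1}\le7$. This hyperplane contains $u_1,u_2$ and at least three nodes of $H$, so it does not contain the line through $y_0,y_3,y_4$. Hence $y_0\in G'_{y_1}$, and since $y_0,y_1,y_2$ are collinear, $y_2\in G_{y_1}$. It follows that $\#P_{y_1}\le4$. In the same way $\#P_{y_2}\le4$.

The hyperplanes $G_{y_1}=\spn{P_{y_1},u_1}$ and $G_{y_2}=\spn{P_{y_2},u_1}$ are different, as only the first contains $y_2$. So $P_{y_1}$ and $P_{y_2}$ are the two planes defined by the class $\{y_1,y_2\}$. They cover eight nodes, so each has exactly four and $o$ is not a node. The same holds for the class $\{y_3,y_4\}$. Writing $n_i=\#L_i$ and renumbering, we get
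\[ n_1+n_2=n_3+n_4=n_1+n_3=n_2+n_4=4. \]
Thus $n_1=n_4$ and $n_2=n_3$. Two of the lines have at most five nodes together, so all $n_i=2$.

Now $G_{y_0}$ contains four nodes of $H$, the nodes $u_1,u_2$, one of $y_1,y_2$, and one of $y_3,y_4$. So $\#G_{y_0}=8$, which contradicts Claim \ref{ClG}.
\end{proof}

\subsection{Hyperplanes with seven nodes}
Every hyperplane now has at most seven nodes. So the two hyperplanes used by a node contain exactly seven nodes each, and have no node in common.

\begin{claim}\label{ClSix}
No plane has six nodes, and no hyperplane is used by two nodes.
\end{claim}

\begin{proof}
Suppose the plane $\Pi$ has six nodes, and let $R$ be the set of the other nine. Any eight nodes span $\PP^4$. So the space $D$ of dependencies of $R$ has dimension four, and every node of $R$ gives a nonzero coordinate function on $D$.

By Lemma \ref{LemMax}, each $y\in R$ uses a hyperplane through $\Pi$, and this contains exactly one node $y'$ of $R$. The other factor of $\ell_y$ vanishes on $R\setminus\{y,y'\}$ and at neither $y$ nor $y'$. So the coordinate functions of $y$ and $y'$ are proportional. Hence $R$ falls into at most four groups with proportional coordinates. Since $\dim D=4$ there are exactly four, and their coordinates are independent. Then each group supports a dependency, and so has at least three nodes. This is impossible, as $|R|=9$.

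If two nodes use $H$, the other six nodes of $S(H)$ have a three-dimensional space of dependencies by Lemma \ref{LemGale}. They are then coplanar.
\end{proof}

\begin{claim}\label{ClFive}
No plane has five nodes.
\end{claim}

\begin{proof}
Suppose $\#\Pi=5$. Call a node off $\Pi$ \emph{special} if it uses a hyperplane containing $\Pi$.

\noindent 1. We show that at most three nodes are special. Let $z$ use $H=\{a=0\}$ and $H'\supseteq\Pi$, and let $y,y'$ be the nodes of $H'\setminus\Pi$. By Claim \ref{ClSix} they lie in $Y(H)$. The hyperplane $\spn{\Pi,z}$ contains all nodes of $S(H)$ except $y$ and $y'$, so these two are in the same class by Lemma \ref{LemGale} a). Up to scalars
\[ \ell_y=st,\qquad\ell_{y'}=(s-\alpha a)(t-\beta a), \]
and $\alpha,\beta\ne0$ by Claim \ref{ClSix}. At each of the other six nodes of $S(H)$ the pair $(s,t)$ therefore takes the value $(0,\beta)$ or $(\alpha,0)$.

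One of $s,t$, say $s$, vanishes at four or more nodes of $H$. Then each of the hyperplanes $s=0$ and $s=\alpha a$ contains at most three nodes of $S(H)$, so each of the two values is taken exactly three times. Thus both values occur on $\Pi$, and neither $y$ nor $y'$ is special.

Different special nodes use different hyperplanes through $\Pi$, and so give disjoint pairs $\{y,y'\}$. There are ten nodes off $\Pi$, so at most three are special.

\noindent 2. Choose seven nodes off $\Pi$ which are not special. Their fundamental forms restrict to the unique conic through the five nodes of $\Pi$, which is thus a pair of distinct lines. Let $\Pi$ be given by $p=q=0$, and let $s'$ and $t'$ cut out the two lines on $\Pi$. The seven fundamental forms lie in the eight-dimensional space
\[ E=\spn{p,q,s'}\cdot\spn{p,q,t'}. \]
Evaluations at the three remaining nodes off $\Pi$ vanish on these seven forms, and so are proportional on $E$. Since $p^2,pq,q^2\in E$, the ratio $(p:q)$ is the same at all three. Together with $\Pi$ they lie in a hyperplane with eight nodes, a contradiction.
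\end{proof}

\begin{claim}\label{ClThree}
No line has three nodes.
\end{claim}

\begin{proof}
Suppose $\#L=3$. By Claim \ref{ClFive}, projection from $L$ sends the other twelve nodes to distinct points of a plane. Each of these nodes uses a hyperplane through $L$, by Lemma \ref{LemMax}, and the hyperplanes are distinct by Claim \ref{ClSix}. We get twelve lines, each containing four of the twelve points. They account for $72$ different pairs of points, but there are only $66$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain} b)]
Let $z$ be a node, using $H$ and $H'$. By Claim \ref{ClSix} we have $Y(H)=X\cap H'$ and $Y(H')=X\cap H$.

All classes of $H$ are single nodes. Otherwise Lemma \ref{LemGale} a) gives a hyperplane through $z$ and five nodes of $H'$, and these five are coplanar. The same holds for $H'$.

So we have seven different pairs of planes in $H$, each covering the seven nodes of $H$. By Claim \ref{ClFive} each pair divides these nodes into a quadruple and a triple, and by Claim \ref{ClThree} the division determines the pair. We obtain seven different coplanar quadruples. By the same two claims, any two of them share at most two nodes. The seven complementary triples then pairwise share at most one node, and so they cover all $21$ pairs of nodes of $H$.

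Finally restrict the fundamental forms of the seven nodes of $H$ to $H'$. This gives seven distinct points which span the real projective plane $\PP(\Gamma(H'))$. For each of our quadruples, apply Lemma \ref{LemGale} a) to $H'$ and the linear form vanishing on the quadruple and at $z$. It shows that the three points given by the complementary triple are collinear. So the line through any two of the seven points contains a third.

By the Sylvester--Gallai theorem, a finite set in the real projective plane with this property lies on a line. This contradiction shows that some hyperplane contains ten nodes.
\end{proof}

\end{document}
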